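\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lemm}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rema}[equation]{Remark}

\newcommand\C{\mathcal{C}}
\newcommand\Ci{\C^{\times}}
\newcommand\SSS{\mathcal{S}}
\newcommand\Sg{\underline{\SSS}}
\newcommand\T{\mathcal{T}}
\newcommand\II{\mathcal{I}}
\newcommand\JJ{\mathcal{J}}
\newcommand\Cat{\mathrm{Cat}}
\newcommand\dive{\preccurlyeq}
\newcommand\eqir{\mathrel{=^{\times}}}
\newcommand\op{\mathbin{\scriptstyle\bullet}}
\newcommand\pc{\,\vert\,}
\newcommand\BOX[1]{\begin{minipage}{105mm}#1\end{minipage}}

\title{Garside germs and confluence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Garside family, germ, greedy normal form, cancellativity, confluence}
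\subjclass{20M05, 18B40, 20F36, 68Q42}

\begin{document}

\begin{abstract}
Dehornoy, Digne, and Michel characterized by local conditions the germs that generate a left-cancellative category and form a Garside family in it. We give a short proof of their result in full generality. It rests on the fact that moving a factor from one entry of a path to the preceding entry is an operation with the one-step diamond property.
\end{abstract}

\maketitle

The greedy normal form, which grew out of Garside's work on braids~\cite{Gar}, depends only on a partial multiplication table, that of the simple braids. Michel~\cite{Mic} reconstructed Artin--Tits monoids from such a table, and his method was axiomatized for monoids in~\cite{BDM} and for categories in~\cite{DiM}. The general result is due to Dehornoy, Digne, and Michel~\cite[Propositions 4.23 and 5.9]{DDM}, see also~\cite[VI.2.8 and VI.2.28]{Book}. It says exactly which tables, or \emph{germs}, come from a Garside family. It assumes no Noetherianity, and it allows nontrivial invertible elements. Our aim is to give a simpler proof of this result, stated below as Proposition~\ref{P:Main}.

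The difficulty is to show that the category presented by the germ is left-cancellative. In~\cite{DDM}, as earlier in~\cite{DiM}, one defines a head and a tail for every path by recursion, and checks that both respect the relations. The check requires an exact identity, the sharp $\JJ$-law, and a companion identity for tails. To start from the maximality condition used in applications, one must first derive the law up to invertible elements, and then make it exact by choosing representatives. Finally, one appeals to a separate theory of Garside families in a given category.

Here we use no recursively defined head or tail. We allow \emph{every} move $a \pc xy \to ax \pc y$ that makes sense in the germ, maximal or not. Two such moves can always be reconciled in one step each, so no termination argument is needed and invertible elements play no special role. Two equivalent paths therefore have a common descendant, and left-cancellativity is read off its first entry. The sharp laws are not used in this argument: a direct substitution reduces them to the maximality condition.

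Rewriting is not new to the subject. Rules $a \pc xy \to ax \pc y$ occur in the coherent presentations of Gaussent, Guiraud, and Malbos~\cite{GGM} and of Curien, \DJ uri\'c, and Guiraud~\cite{CDG}, which are the closest precedents for our moves. There, the monoid is already known to be left-cancellative, and Noetherianity provides termination. The systems of~\cite{HeO, DeG, Lop} rewrite a pair directly to its normal form, and \cite{Lop} takes the characterization of Garside germs as known. Deducing confluence from a diamond property is classical~\cite{New}. What appears to be new is the use of this property to prove the characterization (Subsection~\ref{SS:Transfer}), and the substitution in Lemma~\ref{L:Laws}. The remaining steps are condensed forms of arguments of~\cite{DDM}. They are credited where they occur, and all are proved here.

The paper has five sections. Section~\ref{S:Germs} contains the definitions and the statement. Section~\ref{S:Normal} gives two lemmas on greedy paths, and Section~\ref{S:Cat} the confluence argument. The proof is completed in Section~\ref{S:Rec}. Section~\ref{S:Appli}, on which nothing earlier depends, treats germs without greatest elements and recovers the extrinsic characterizations of Garside families. Numbers in references to~\cite{DDM} are those of the 2012 preprint.

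\section{Categories and germs}
\label{S:Germs}

\subsection{Garside families}

We use the terminology of~\cite{DDM}. Categories are small, $fg$ means ``$f$, then $g$'', and $1$ is the identity-element required by the context. Paths are written $g_1 \pc \cdots \pc g_q$. If $h = fg$ holds, $f$ is a \emph{left-divisor} of~$h$, written $f \dive h$, and $g$ is a \emph{right-divisor} of~$h$. We write $f \eqir g$ for $f \dive g \dive f$. In a left-cancellative category, this means $g = fe$ with $e$ in the family~$\Ci$ of invertible elements.

Let $\SSS$ be a subfamily of a category~$\C$. It is \emph{full} if it contains the identity-elements and the right-divisors of its elements. We put $\SSS^\sharp = \SSS\Ci \cup \Ci$, and write $\SSS^n$ for the family of products of $n$ elements of~$\SSS$, with $\SSS^0$ consisting of the identity-elements. An \emph{$\SSS$-head} of~$g$ is a $\dive$-greatest element among the left-divisors of~$g$ that lie in~$\SSS$.

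\begin{defi}
A path $g_1 \pc \cdots \pc g_q$ is \emph{$\SSS$-greedy} if $h \dive f g_i g_{i+1}$ implies $h \dive f g_i$ for all $h \in \SSS$, $f \in \C$, and $i < q$. It is \emph{$\SSS$-normal} if, moreover, its entries lie in~$\SSS^\sharp$. When $\C$ is left-cancellative, $\SSS$ is a \emph{Garside family} if every element of~$\C$ is the product of an $\SSS$-normal path.
\end{defi}

Appending an identity-element preserves normality, so normal paths may be assumed nonempty. If $g_1 \pc \cdots \pc g_q$ is $\SSS$-greedy, removing $g_q, g_{q-1}, \dots, g_2$ in turn gives
\begin{equation}
\label{E:First}
h \dive f g_1 \cdots g_q \ \Longrightarrow\ h \dive f g_1 \qquad (h \in \SSS,\ f \in \C).
\end{equation}

\subsection{Garside germs}

\begin{defi}
A \emph{germ}~$\Sg$ is a family~$\SSS$ of arrows, with a distinguished loop~$1$ at each object and a partial product~$\op$ on composable pairs that respects sources and targets. One requires $1 \op a = a = a \op 1$ for all~$a$, and
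\begin{equation}
\label{E:Ass}
\BOX{if $a \op b$ and $b \op c$ are defined, then $(a \op b) \op c$ and $a \op (b \op c)$ are both undefined, or both defined and equal.}
\end{equation}
The germ is \emph{left-associative} if $b \op c$ is defined whenever $(a \op b) \op c$ is, and \emph{left-cancellative} if $a \op b = a \op b'$ implies $b = b'$. The category $\Cat(\Sg)$ is generated by~$\SSS$, subject to the relations $a \pc b = a \op b$ and to the identification of each loop~$1$ with the empty path.
\end{defi}

A full subfamily~$\SSS$ of a category \emph{induces} a left-associative germ, in which $a \op b$ is $ab$, defined when $ab$ lies in~$\SSS$. A \emph{Garside germ} is a germ induced by a full Garside family of a left-cancellative category.

In a germ, $a \dive_\SSS b$ means $b = a \op c$ for some~$c$. For $a \pc b$ an $\SSS$-path, put
\[
\JJ(a, b) = \{x \in \SSS \mid x \dive_\SSS b \text{ and $a \op x$ is defined}\},
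\qquad \II(a, b) = a \op \JJ(a, b).
\]
An \emph{$\II$-function} assigns to each $a \pc b$ an element $I(a,b)$ of $\II(a,b)$, and \emph{$\JJ$-functions} are defined likewise. The \emph{sharp $\II$-law} and the \emph{sharp $\JJ$-law} are the identities
\[
I(a, I(b, c)) = I(a \op b, c), \qquad J(a, b \op J(b, c)) = b \op J(a \op b, c),
\]
required for all $\SSS$-paths $a \pc b \pc c$ such that $a \op b$ is defined.

\begin{prop}[Dehornoy--Digne--Michel]
\label{P:Main}
A germ~$\Sg$ is a Garside germ if and only if it is left-associative, left-cancellative, and satisfies one of the following conditions:
\begin{gather}
\label{E:ILaw}\BOX{some $\II$-function obeys the sharp $\II$-law;}\\
\label{E:JLaw}\BOX{some $\JJ$-function obeys the sharp $\JJ$-law;}\\
\label{E:IMax}\BOX{every family $\II(a,b)$ has a $\dive_\SSS$-greatest element;}\\
\label{E:JMax}\BOX{every family $\JJ(a,b)$ has a $\dive_\SSS$-greatest element.}
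\end{gather}
In that case all four conditions hold, $\Cat(\Sg)$ is left-cancellative, and $\SSS$ embeds in $\Cat(\Sg)$ as a full Garside family that induces~$\Sg$.
\end{prop}

The two further conditions of~\cite[Proposition 5.9]{DDM} ask for a \emph{maximum} $\II$- or $\JJ$-function, that is, one whose values are greatest elements. By the Axiom of Choice, they are restatements of \eqref{E:IMax} and~\eqref{E:JMax}.

\section{Greedy decompositions}
\label{S:Normal}

In this section, $\SSS$ is a generating subfamily of a category~$\C$ that contains the identity-elements. The two lemmas are variants of \cite[Proposition 3.1 and Lemma 2.6]{DDM}. Neither uses cancellativity.

\begin{lemm}
\label{L:Two}
Assume that every element of~$\SSS^2$ can be written $st$ with $s, t \in \SSS$ and $s \pc t$ $\SSS$-greedy. Then every element of~$\C$ is the product of an $\SSS$-greedy path with entries in~$\SSS$.
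\end{lemm}

\begin{proof}
We show by induction on $n \geq 1$ that each $g$ in~$\SSS^n$ is $sg'$ with $s \in \SSS$, $g' \in \SSS^{n-1}$, and $s \pc g'$ greedy. For $n = 1$, take $g' = 1$. For $n \geq 2$, the induction hypothesis gives $g = abk$ with $a, b \in \SSS$, $k \in \SSS^{n-2}$, and $b \pc k$ greedy. Write $ab = st$ as in the assumption. For $h$ in~$\SSS$, the relation $h \dive fstk = fabk$ implies $h \dive fab = fst$, whence $h \dive fs$. So $g' = tk$ works.

Iterating, we get $g = s_1 \cdots s_n$ with $s_i \in \SSS$ and each $s_i \pc s_{i+1} \cdots s_n$ greedy. A fortiori, each $s_i \pc s_{i+1}$ is greedy.
\end{proof}

\begin{lemm}
\label{L:Head}
Assume that the following holds for every~$f$ in~$\SSS$:
\begin{equation}
\label{E:Pull}
\BOX{if $h \in \SSS$ and $h \dive fg$, then $h \dive fx$ for some $x \in \SSS$ with $x \dive g$.}
\end{equation}
Then \eqref{E:Pull} holds for every~$f$ in~$\C$, and $s \pc t$ is $\SSS$-greedy whenever $s$ is an $\SSS$-head of~$st$.
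\end{lemm}

\begin{proof}
Suppose that \eqref{E:Pull} holds for $f$ and~$f'$, and let $h \in \SSS$ satisfy $h \dive ff'g$. We find $x \in \SSS$ with $h \dive fx$ and $x \dive f'g$, then $x' \in \SSS$ with $x \dive f'x'$ and $x' \dive g$. So we have $h \dive ff'x'$, and \eqref{E:Pull} holds for~$ff'$. This proves the first claim.

Now let $h \in \SSS$ satisfy $h \dive fst$. Then $h \dive fx$ holds for some $x \in \SSS$ with $x \dive st$. If $s$ is an $\SSS$-head of~$st$, we have $x \dive s$, whence $h \dive fs$.
\end{proof}

\section{The category generated by a germ}
\label{S:Cat}

Throughout this section, $\Sg$ is a left-associative and left-cancellative germ, and $\C$ is $\Cat(\Sg)$.

\subsection{The embedding}

The first lemma is \cite[Proposition 4.12]{DDM}, with its proof phrased in terms of a partial action.

\begin{lemm}
\label{L:Embed}
The canonical map $\iota : \SSS \to \C$ is injective, and its image is a full subfamily that induces~$\Sg$.
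\end{lemm}

\begin{proof}
For $a$ in~$\SSS$, let $\lambda_a$ be the partial map $c \mapsto a \op c$. Each $\lambda_1$ is the identity on the arrows with the relevant source. When $a \op b$ is defined, \eqref{E:Ass} and left-associativity say that the partial maps $\lambda_{a \op b}$ and $\lambda_a \circ \lambda_b$ coincide, domains included. So we obtain partial maps $\lambda_g$, for $g \in \C$, with $\lambda_{\iota a} = \lambda_a$ and $\lambda_{fg} = \lambda_f \circ \lambda_g$. By induction on the number of factors of~$g$, we have $\iota(\lambda_g(c)) = g\, \iota(c)$ whenever $\lambda_g(c)$ is defined.

The equality $\lambda_{\iota a}(1) = a$ shows that $\iota$ is injective. If $fg = \iota s$ holds, we have $s = \lambda_f(\lambda_g(1))$. Hence $b = \lambda_g(1)$ is defined, and $g = \iota b$. If in addition $f = \iota a$, then $s = a \op b$.
\end{proof}

We now view $\SSS$ as a subfamily of~$\C$ and drop the symbol~$\op$. Since $\SSS$ is full, $\dive_\SSS$ is the restriction of~$\dive$, and we have $\JJ(a,b) = \{x \in \C \mid x \dive b,\ ax \in \SSS\}$. For the same reason, left-cancellativity of the germ reads
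\begin{equation}
\label{E:Canc}
a \in \SSS \text{ and } ax = ay \in \SSS \ \Longrightarrow\ x = y \qquad (x, y \in \C).
\end{equation}

\subsection{Transfers}
\label{SS:Transfer}

Call $\Sg$ \emph{directed} if, for each $a \pc b$, any two elements of $\JJ(a,b)$ left-divide a common element of $\JJ(a,b)$. This is implied by~\eqref{E:JMax}.

\begin{prop}
\label{P:Refine}
Assume that $\Sg$ is directed, and that $ag = bh$ holds in~$\C$ with $a, b \in \SSS$. Then there are $x, y \in \SSS$ and $k \in \C$ satisfying
\[
ax = by \in \SSS, \qquad g = xk, \qquad h = yk.
\]
In particular, $\C$ is left-cancellative.
\end{prop}

A \emph{padded path} is an infinite $\SSS$-path $w = s_1 \pc s_2 \pc \cdots$ in which all but finitely many entries are identity-elements. Its \emph{value}~$[w]$ is its product in~$\C$. A \emph{transfer} at position~$i$ changes the entries $i$ and $i+1$ according to the rule
\[
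a \pc xy \ \longrightarrow\ ax \pc y \qquad (a,\ xy,\ ax \in \SSS).
\]
Here $x$ and~$y$ lie in~$\SSS$ by fullness, and $x = 1$ is allowed. Transfers preserve the value. We write $w \to w'$ for one transfer, and $w \to^* w'$ for finitely many.

\begin{lemm}[diamond property]
\label{L:Diamond}
If $\Sg$ is directed and we have $w \to w_1$ and $w \to w_2$, then some~$w_3$ satisfies $w_1 \to w_3$ and $w_2 \to w_3$.
\end{lemm}

\begin{proof}
Transfers whose positions differ by at least two commute. For adjacent positions, we have the square
\[
\begin{array}{ccc}
a \pc xy \pc uv & \longrightarrow & ax \pc y \pc uv\\[2pt]
\big\downarrow & & \big\downarrow\\[2pt]
a \pc xyu \pc v & \longrightarrow & ax \pc yu \pc v.
\end{array}
\]
The only point to check is $yu \in \SSS$. This holds because $yu$ right-divides $xyu$, which lies in~$\SSS$.

For equal positions, the transfers change $a \pc b$ into $ax \pc y$ and $ax' \pc y'$, with $x, x' \in \JJ(a,b)$. Take $z$ in $\JJ(a,b)$ with $x, x' \dive z$, and write $z = xu$ and $b = zt$. Then $xy = b = xut$ gives $y = ut$ by~\eqref{E:Canc}. So $ax \pc y \to az \pc t$ is a transfer, and so is $ax' \pc y' \to az \pc t$ for the same reason.
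\end{proof}

\begin{lemm}
\label{L:CR}
If $\Sg$ is directed and $w, w'$ are padded paths with the same value, then some~$w''$ satisfies $w \to^* w''$ and $w' \to^* w''$.
\end{lemm}

\begin{proof}
Write $w \sim w'$ if such a~$w''$ exists. This is an equivalence relation. Indeed, two sequences of transfers with the same origin can be completed into a rectangle tiled by the squares of Lemma~\ref{L:Diamond}, which gives transitivity.

It remains to see that applying a defining relation of~$\C$ preserves the $\sim$-class. The transfers $1 \pc c \to c \pc 1$ push an identity entry into the padding, so deleting such an entry preserves the class. For $ab \in \SSS$, replacing $a \pc b$ with~$ab$ amounts to the transfer $a \pc b \to ab \pc 1$ followed by such a deletion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Refine}]
Choose padded paths $w, w'$ with values $g, h$. By Lemma~\ref{L:CR}, we have $a \pc w \to^* s \pc v$ and $b \pc w' \to^* s \pc v$ for some $s \pc v$. A transfer at position~$1$ appends a factor to the first entry and removes that factor from the left of the remaining path. Other transfers change neither the first entry nor the value of the remaining path. So, if $x$ is the ordered product of the factors moved at position~$1$ in the first sequence, we have $s = ax$ and $g = x[v]$. The second sequence gives $s = by$ and $h = y[v]$. Both $x$ and~$y$ right-divide~$s$, so they lie in~$\SSS$.

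For $a = b$, \eqref{E:Canc} gives $x = y$, whence $g = h$. So the elements of~$\SSS$ can be cancelled on the left, and they generate~$\C$.
\end{proof}

\section{Recognizing Garside germs}
\label{S:Rec}

\subsection{From the laws to greatest elements}

\begin{lemm}
\label{L:Laws}
In a left-associative, left-cancellative germ, we have
\[
\eqref{E:JLaw} \Longleftrightarrow \eqref{E:ILaw} \Longrightarrow \eqref{E:IMax} \Longleftrightarrow \eqref{E:JMax}.
\]
\end{lemm}

\begin{proof}
We compute in $\Cat(\Sg)$. By~\eqref{E:Canc}, the map $x \mapsto ax$ is a bijection from $\JJ(a,b)$ to $\II(a,b)$ that preserves and reflects~$\dive$. This gives the last equivalence. It also makes $\II$- and $\JJ$-functions correspond through $I(a,b) = aJ(a,b)$. The sharp $\II$-law then becomes the equality $aJ(a, bJ(b,c)) = abJ(ab,c)$ between elements of~$\SSS$, which by~\eqref{E:Canc} is equivalent to the sharp $\JJ$-law.

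Let $I$ be an $\II$-function obeying the sharp $\II$-law. We claim that $m = I(a, I(b,1))$ is a greatest element of $\II(a,b)$. First, $I(b,1) = be$ holds for some $e \dive 1$. So we have $I(b,1) \dive b$, and $m$ lies in $\II(a,b)$. Next, let $x \in \JJ(a,b)$ and write $b = xy$. Applying the law twice, we find
\[
m = I(a, I(xy, 1)) = I\bigl(a, I(x, I(y,1))\bigr) = I(ax, I(y,1)).
\]
The last term is a right-multiple of~$ax$, by definition of an $\II$-function.
\end{proof}

\subsection{The characterization}

By Lemma~\ref{L:Laws}, it suffices to show that \eqref{E:JMax} is sufficient and \eqref{E:ILaw} is necessary. The argument for necessity follows~\cite[Lemma 4.29]{DDM}.

\begin{proof}[Proof of Proposition~\ref{P:Main}]
Assume that $\Sg$ is left-associative, left-cancellative, and satisfies~\eqref{E:JMax}. By Lemma~\ref{L:Embed} and Proposition~\ref{P:Refine}, $\Cat(\Sg)$ is left-cancellative, and $\SSS$ is a full subfamily that induces~$\Sg$. If $h \dive ag$ holds with $a, h \in \SSS$, Proposition~\ref{P:Refine} provides $x \in \SSS$ with
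\begin{equation}
\label{E:Key}
x \dive g \qquad\text{and}\qquad h \dive ax \in \SSS.
\end{equation}
In particular, Lemma~\ref{L:Head} applies. Given an $\SSS$-path $a \pc b$, let $z$ be a greatest element of $\JJ(a,b)$, and write $b = zt$. Then $az$ and~$t$ lie in~$\SSS$. For $h \in \SSS$ with $h \dive ab$, \eqref{E:Key} gives $h \dive ax$ with $x \in \JJ(a,b)$, whence $h \dive az$. So $az$ is an $\SSS$-head of~$ab$, and $az \pc t$ is $\SSS$-greedy by Lemma~\ref{L:Head}. By Lemma~\ref{L:Two}, $\SSS$ is a Garside family in $\Cat(\Sg)$.

Conversely, let $\SSS$ be a full Garside family in a left-cancellative category~$\C$. The induced germ is left-associative and left-cancellative, and $\dive_\SSS$ is the restriction of~$\dive$. For $g \in \C$, let $g_1$ be the first entry of an $\SSS$-normal decomposition of~$g$. As $\SSS$ contains the identity-elements, $g_1 \eqir s$ holds for some $s \in \SSS$. By~\eqref{E:First}, $s$ is an $\SSS$-head of~$g$. Choose an $\SSS$-head $H(g)$ for every~$g$, in such a way that it depends only on the family of left-divisors of~$g$ in~$\SSS$. We have $H(g) \eqir g_1$, so \eqref{E:First} shows that $fg$ and $fH(g)$ have the same left-divisors in~$\SSS$. Hence $H(fH(g)) = H(fg)$ holds.

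Put $I(a,b) = H(ab)$. From $a \dive H(ab) \dive ab$, we get $H(ab) = ax$ with $x \dive b$. So $I$ is an $\II$-function. For $ab \in \SSS$, we have
\[
I(a, I(b,c)) = H(aH(bc)) = H(abc) = I(ab, c),
\]
which is~\eqref{E:ILaw}.
\end{proof}

\section{Further applications}
\label{S:Appli}

A family~$\SSS$ is \emph{closed under right-comultiple} if, for $a, b \in \SSS$ with $a, b \dive g$, there are $x, y$ with $ax = by \dive g$ and $ax \in \SSS$. It is \emph{closed under right-complement} if the same holds with $x, y \in \SSS$ in place of $ax \in \SSS$.

\subsection{Directed germs}

Proposition~\ref{P:Refine} does not need greatest elements, so it applies beyond Garside germs.

\begin{coro}
A germ is left-associative, left-cancellative, and directed if and only if it is induced by a full subfamily of a left-cancellative category that is closed under right-comultiple.
\end{coro}

\begin{proof}
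The direct implication follows from Lemma~\ref{L:Embed} and Proposition~\ref{P:Refine}. For the converse, only directedness needs checking. For $x, x' \in \JJ(a,b)$, some $m \in \SSS$ satisfies $ax, ax' \dive m \dive ab$. Writing $m = az$ and cancelling~$a$ gives $x, x' \dive z \in \JJ(a,b)$.
\end{proof}

For example, the interval $[0,1)$ in $(\mathbb{R}_{\geq 0}, +)$ induces a directed germ. It is not a Garside germ, since $\JJ(\frac12, \frac12)$ is $[0, \frac12)$. On the other hand, if $\SSS$ has no infinite bounded strictly $\dive_\SSS$-increasing sequence, directedness is equivalent to~\eqref{E:JMax}, and we recover the Noetherian criterion of~\cite[Proposition 5.21]{DDM}.

\subsection{Garside families in a given category}

The extrinsic characterizations of~\cite[Propositions 3.1, 3.9, and 3.33]{DDM} were not used above. They follow from Section~\ref{S:Normal}, by a rearrangement of the original arguments. Call a partial map $H : \C \to \SSS$ \emph{admissible} if, on its domain, it preserves~$\dive$, satisfies $H(g) \dive g$, and satisfies $H(g) \eqir g$ for $g \in \SSS^\sharp$.

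\begin{prop}
\label{P:Ext}
Let $\SSS$ be a subfamily of a left-cancellative category~$\C$, and put $\T = \SSS^\sharp$. Then $\SSS$ is a Garside family if and only if $\T$ generates~$\C$ and one of the following equivalent conditions holds:
\begin{enumerate}
\item[(a)] $\Ci\T \subseteq \T$, and some admissible $H : \SSS\C \to \SSS$ obeys $H(fg) = H(fH(g))$ whenever both sides are defined;
\item[(b)] the same as \textup{(a)}, with domain $\C \setminus \Ci$ and $\eqir$ in place of equality;
\item[(c)] $\T$ is closed under right-divisor, and each element of $\C \setminus \Ci$ has an $\SSS$-head;
\item[(d)] $\T$ is closed under right-divisor and right-comultiple, and each element of $\T^2 \setminus \Ci$ has a maximal left-divisor in~$\SSS$;
\item[(e)] $\T$ is closed under right-complement, and each element of $\T^2 \setminus \Ci$ has an $\SSS$-head;
\item[(f)] each element of $\T^2$ has an $\SSS$-normal decomposition.
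\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\T$ generates~$\C$. The family~$\T$ is stable under~$\eqir$, and each of its elements is invertible or $\eqir$-equivalent to an element of~$\SSS$. So $\SSS$- and $\T$-greediness agree, an $\SSS$-head is a $\T$-head, and an invertible element is its own $\T$-head. We also use two remarks.

(1) If $\Ci\T \subseteq \T$ holds, a non-invertible~$g$ has a non-invertible left-divisor in~$\SSS$. Indeed, the shortest non-invertible prefix of a $\T$-decomposition of~$g$ lies in~$\T$.

(2) If $\T$ satisfies \eqref{E:Pull} for all $f \in \C$, it is closed under right-divisor, and so $\Ci\T \subseteq \T$ holds. Indeed, $fg \in \T$ gives $fg \dive fx$ with $x \in \T$ and $x \dive g$, whence $g \eqir x$.

Assume that $\SSS$ is a Garside family. Then (f) is clear. By~\eqref{E:First}, $\T$ satisfies~\eqref{E:Pull}, so (2) applies, and the first entry~$g_1$ of a normal decomposition of~$g$ is a $\T$-head of~$g$. For $g \in \SSS\C$, some element of~$\SSS$ is $\eqir$-equivalent to~$g_1$ (if $g_1$ is invertible, take any left-divisor of~$g$ in~$\SSS$). Choosing $H$ as in the proof of Proposition~\ref{P:Main} gives~(a). By~(1), (a) implies~(b).

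Assume~(b). Admissibility makes $H(g)$ an $\SSS$-head of~$g$, which is non-invertible by~(1). For $fg \in \T$ with $g \notin \Ci$, we get $fg \eqir H(fg) \eqir H(fH(g)) \dive fH(g)$, whence $g \eqir H(g)$ and $g \in \T$. So (c) holds.

Condition~(c) implies~(d), since a $\T$-head of a common right-multiple of two elements of~$\T$ is again a common right-multiple of them. Under~(d), the two closure properties give closure under right-complement, and closure under right-comultiple makes a maximal left-divisor in~$\SSS$ a greatest one. So (e) holds.

Assume~(e). Closure under right-complement gives \eqref{E:Pull} for~$\T$, so Lemma~\ref{L:Head} and~(2) apply. For $a, b \in \T$, a $\T$-head of~$ab$ has the form~$ax$ with $b = xt$. Then $t$ lies in~$\T$ and $ax \pc t$ is greedy. By Lemma~\ref{L:Two} for~$\T$, $\SSS$ is a Garside family.

Finally, assume~(f). For $a, b \in \T$, let $g_1 \pc \cdots \pc g_q$ be a normal decomposition of~$ab$ with $q \geq 2$, and put $t = g_2 \cdots g_q$. By~\eqref{E:First}, $g_1 \pc t$ is greedy and we have $g_1 = ax$ for some~$x$, whence $b = xt$. By~\eqref{E:First} again, we have $b \dive xg_2$, so $t \eqir g_2$ and $t \in \T$. Lemma~\ref{L:Two} applies once more.
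\end{proof}

\begin{rema}
The hypothesis $\Ci\T \subseteq \T$ in~(b) is not stated in the preprint version of~\cite[Proposition 3.33]{DDM}, but it is needed. In the monoid $\langle e, s \mid e^2 = 1 \rangle^+$, take $\SSS = \{1, s\}$, and let $H(g)$ be~$s$ if $s \dive g$ holds and $1$ otherwise. The rest of~(b) is satisfied, yet the right-divisor~$es$ of~$s$ is not in~$\SSS^\sharp$.
\end{rema}

\end{document}
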